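\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ran}{ran}
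\DeclareMathOperator{\artanh}{artanh}

\title{Chern monomials of high weight on Levi non-degenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how large the weight of a non-zero real Chern monomial can be on a closed Levi non-degenerate CR manifold of dimension $2n+1$ and signature $(p,q)$.
If $n$ is odd or $n=2$, we show that $c_1^n$ can be non-zero if and only if $|p-q|\le 1$.
For every even $n$ we obtain examples with $c_1^{n-1}\neq 0$.
More generally, for $1\le m\le\lfloor n/2\rfloor$ and $|p-q|\le 2m-1$, we give an example on which no Chern monomial with indices at most $\max\{1,2m-2\}$ and weight at most $n-m$ vanishes.
This improves a theorem of Takeuchi, in which the weight is at most $3n/4$.
The examples are built from projective bundles over nilmanifolds.
A spectral flow argument shows that all Chern monomials of weight $n$ vanish when $|p-q|\ge 2$.
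\end{abstract}

\maketitle

\section{Introduction}

Let $(M,T^{1,0}M)$ be a closed Levi non-degenerate CR manifold of dimension $2n+1\ge 5$ and signature $(p,q)$, so that $p+q=n$.
For a multi-index $r=(r_1,\dots,r_l)$ of positive integers, write $|r|=r_1+\dots+r_l$ for its weight and
\[
c_r(M)\coloneqq c_{r_1}(T^{1,0}M)\cup\dots\cup c_{r_l}(T^{1,0}M)\in H^{2|r|}(M;\bbR).
\]
In the strictly pseudoconvex case, Takeuchi~\cite{T20} showed that $c_r(M)=0$ as soon as $2|r|\ge n+2$.
Earlier, Bungart~\cite{Bu} and Popescu-Pampu~\cite{PP} had shown in the same setting that a product of classes of degrees at most $n-1$ is zero once its degree reaches $n+2$.

The question of what survives for an indefinite Levi form was raised in~\cite{T20} and taken up in~\cite{T26}.
For $\lceil n/4\rceil\le m\le\lfloor n/2\rfloor$, the main theorem of~\cite{T26} provides an example with $|p-q|\le1$ on which $c_r\ne0$ whenever all $r_i\le m$ and $|r|\le n-m$.
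The largest weight reached there is $\lfloor 3n/4\rfloor$, and the question is left open for $n=2,3,5$.
We know of no stronger result in the literature.
Our main theorem removes the lower bound on $m$, nearly doubles the range of indices, and allows more signatures.

\begin{theorem}\label{thm:main}
Let $n=p+q\ge2$ and $1\le m\le\lfloor n/2\rfloor$, and assume that $|p-q|\le 2m-1$.
Then there is a closed connected Levi non-degenerate CR manifold $M$ of dimension $2n+1$ and signature $(p,q)$ such that $c_r(M)\neq0$ for every multi-index $r$ with
\[
r_1,\dots,r_l\le\max\{1,2m-2\},\qquad |r|\le n-m .
\]
\end{theorem}

For powers of the first Chern class we can go further, in many cases up to the bound $|r|\le n$ imposed by the dimension.

\begin{theorem}\label{thm:c1}
Let $n=p+q\ge 2$.
There is a closed connected Levi non-degenerate CR manifold $M$ of dimension $2n+1$ and signature $(p,q)$ with
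\begin{enumerate}
\item[(i)] $c_1(M)^n\ne0$, if $n$ is odd and $|p-q|=1$;
\item[(ii)] $c_1(M)^{n-1}\ne0$, if $n\ge4$ is even and $|p-q|\le2$;
\item[(iii)] $c_1(M)^2\ne0$ and $c_2(M)\ne0$, if $p=q=1$.
\end{enumerate}
\end{theorem}

The condition on the signature in (i) and (iii) is necessary, because part of the vanishing theorem does survive.

\begin{theorem}\label{thm:vanishing}
Let $M$ be a closed Levi non-degenerate CR manifold of dimension $2n+1$ and signature $(p,q)$.
If $|p-q|\ge2$, then $c_r(M)=0$ for every $r$ with $|r|=n$.
\end{theorem}

No embeddability is assumed here.
Combining the last two theorems gives the following sharp statements.

\begin{corollary}\label{cor:sharp}
Let $w(p,q)$ be the largest weight of a non-zero Chern monomial on a closed Levi non-degenerate CR manifold of signature $(p,q)$, where $n=p+q\ge2$.
If $n$ is odd or $n=2$, then $w(p,q)=n$ if and only if $|p-q|\le1$.
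If $n\ge4$ and $|p-q|=2$, then $w(p,q)=n-1$.
\end{corollary}

All the monomials in Theorem~\ref{thm:c1} satisfy $2|r|\ge n+2$.
The vanishing theorem of~\cite{T20} therefore fails for Levi non-degenerate structures for \emph{every} $n\ge2$, which settles the three remaining cases.
For $n\ge3$, the result of Bungart and Popescu-Pampu shows that the smooth manifolds in Theorem~\ref{thm:c1} carry no strictly pseudoconvex CR structure.

The bases used in~\cite{T26} are products of blocks of complex dimension at most four, and each block costs one unit of weight.
We replace them by a single nilmanifold of arbitrary dimension that costs only one unit.
It has no Chern classes of its own, but it carries a line bundle with large non-zero powers, and we transfer these to the tangent bundle by passing to bundles of Hirzebruch surfaces.
Together with the circle-bundle criterion of~\cite{T26}, this proves Theorem~\ref{thm:main} for $m\ge2$.
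Circle bundles over pseudo-K\"ahler manifolds never reach weight $n$~\cite[Section~5.3]{T26}.
For Theorem~\ref{thm:c1} we use instead real hypersurfaces, possibly with self-intersections, in $\bbC\bbP^1$-bundles.
For Theorem~\ref{thm:vanishing} we degenerate a loop of Dirac operators to a loop of operators built from $\delb_b$, whose eigenvalues cannot change sign.

Section~\ref{sec:bundles} describes the bundle constructions, and Section~\ref{sec:blocks} the nilmanifolds to which they are applied.
Theorem~\ref{thm:c1} is proved in Section~\ref{sec:c1} and Theorem~\ref{thm:main} in Section~\ref{sec:products}.
Section~\ref{sec:vanishing} contains the proof of Theorem~\ref{thm:vanishing} and lists what remains open.

Cohomology has real coefficients unless indicated otherwise.
We often omit the symbol $\cup$ and use the same letter for a closed form and its class.

\section{Circle bundles and hypersurfaces in projective bundles}\label{sec:bundles}

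Our CR manifolds are integrable and of hypersurface type, and they carry a global contact form $\theta$.
The signature is that of the Levi form $-\I d\theta(Z,\bar W)$ on $T^{1,0}M$.
Since $\theta$ may be replaced by $-\theta$, the order of $p$ and $q$ is immaterial.
We identify a real $(1,1)$-form $\I\sum h_{ab}\zeta_a\wedge\bar\zeta_b$ with the Hermitian matrix $(h_{ab})$.
A co-oriented real hypersurface $M$ immersed in a complex manifold $X$ inherits a CR structure.
Its Levi form is the restriction of $\ddb\rho$ to $\ker\partial\rho$, where $\rho$ is a local defining function.
Moreover $T^{1,0}M\oplus\bbC\cong T^{1,0}X|_M$, so the Chern classes of $M$ are pulled back from $X$.

\subsection{Two constructions of Takeuchi}

The first is a consequence of the Gysin sequence.

\begin{lemma}[{\cite[Section~2]{T26}}]\label{lem:gysin}
Let $(Y,\Omega)$ be a closed pseudo-K\"ahler manifold of signature $(p,q)$ with $[\Omega]$ integral.
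There is a circle bundle $M\to Y$ with a Levi non-degenerate CR structure of signature $(p,q)$ and the following property.
If some $\xi\in H^*(Y)$ satisfies $\xi\,[\Omega]=0$ and $\int_Y\xi\,c_r(Y)\ne0$, then $c_r(M)\ne0$.
\end{lemma}

For the second, let $L$ be a Hermitian holomorphic line bundle over a complex manifold $X$ with Chern form $\lambda$.
Every closed real $(1,1)$-form with integral class arises in this way.
Let $x$ be the Chern form of the tautological line bundle over $\bbP(\bbC\oplus L)$, and let $e$ be the first Chern class of the relative tangent bundle.
The computation in \cite[Section~3]{T26} gives
\begin{equation}\label{eq:proj}
x=-\varrho+t\lambda,\qquad [x]^2=[x][\lambda],\qquad e=[\lambda]-2[x].
\end{equation}
Here $t$ is a function with values in $[0,1]$, and $\varrho$ is a semi-positive form of rank one that restricts to the Fubini--Study form of area one on each fiber.
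In particular $e^2=c_1(L)^2$.
We regard $\bbP(\bbC\oplus L)$ as $L$ with a section at infinity added, and write $v$ for a point of a fiber and $|v|$ for its norm.
The class $e$ has degree $2$ on each fiber and restricts to $c_1(L)$ on $\{v=0\}$.

\subsection{Thin hypersurfaces}

The next construction is a CR version of the coupling construction for fat bundles~\cite{We,Le}; see also~\cite{vE} for the fatness of Levi forms in higher codimension.

\begin{definition}\label{def:fat}
Let $X$ be a complex manifold of dimension $2l+d$ with $d\ge1$, and let $\gamma$ be a closed real $(1,1)$-form on $X$ with rational class.
Let $P\subset X$ be a closed connected submanifold defined, in a neighborhood of $P$, by real functions $y_1,\dots,y_d$ with $\partial y_1\wedge\dots\wedge\partial y_d\ne0$.
Put $\calH=\bigcap_j\ker\partial y_j\subset T^{1,0}X$.
We call $(P,\gamma)$ \emph{fat} if
\begin{equation}\label{eq:pencil}
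\sum_j a_j\ddb y_j+b\gamma
\end{equation}
is non-degenerate on $\calH|_P$ for all $(a,b)\in\bbR^{d+1}\setminus\{0\}$.
\end{definition}

Since $(a,b)$ can be joined to $(-a,-b)$ in $\bbR^{d+1}\setminus\{0\}$, the form \eqref{eq:pencil} then has signature $(l,l)$ on $\calH$.

Let $S^1$ act on $\bbR^d\times\bbC\bbP^1\ni(y,v)$ by rotating $v$.
By a \emph{profile} we mean a closed connected co-oriented hypersurface $\Sigma$, equivariantly immersed in $\bbR^d\times\bbC\bbP^1$, with two properties.
First, it has smooth local defining functions of the form $R(y,|v|^2)$ or $R(y,|v|^{-2})$.
Second, the tube $\{(z,v):(\operatorname{Re}z,v)\in\Sigma\}$, immersed in $\bbC^d\times\bbC\bbP^1$, is strictly pseudoconvex.

\begin{lemma}\label{lem:thin}
Let $(P,\gamma)$ be fat and let $\Sigma$ be a profile.
Let $L$ be a Hermitian holomorphic line bundle over $X$ with $\ddb\log|v|^2=\lambda\gamma$ for a constant $\lambda>0$.
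For a large integer $\nu$, the condition $(\nu y,v)\in\Sigma$ defines a closed connected hypersurface $M$ immersed in $\bbP(\bbC\oplus L^\nu)$, which is Levi non-degenerate of signature $(l+d,l)$.
\end{lemma}

\begin{proof}
The condition is read in a unitary frame of $L^\nu$.
Precisely, let $Q$ be the unit circle bundle of $L^\nu$ over a neighborhood $P\times\{|y|<y_0\}$ of $P$.
Then $M$ is the subset of $Q\times_{S^1}\Sigma$ on which $\nu y$ agrees with the $\bbR^d$-component of the point of $\Sigma$.
Thus $M\cong Q|_P\times_{S^1}\Sigma$ is a $\Sigma$-bundle over $P$.

We work where $|v|\le1$; the other half is treated in the same way with $L^{-1}$ in place of $L$.
A local defining function of $M$ is $\rho=R(\nu y,|v|^2)$.
Write $R_1,\dots,R_d,R_0$ for the partial derivatives of $R$.
At a given point, use a holomorphic frame of $L^\nu$ whose norm equals $1$ to first order.
There we have
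\begin{align*}
\partial\rho&=\sum_jR_j\,\nu\partial y_j+R_0\bar v\,dv,\\
\ddb\rho&=\nu\Bigl(\sum_jR_j\ddb y_j+R_0|v|^2\lambda\gamma\Bigr)+G,
\end{align*}
where $G$ is obtained from the complex Hessian of $R(\operatorname{Re}z,|v|^2)$ by substituting $\nu\partial y_j$ for $dz_j/2$.

Fix $(1,0)$-vector fields $V_j$ on $X$ with $\partial y_i(V_j)=\delta_{ij}$.
Then $\ker\partial\rho=\calH\oplus\mathcal K$, where $\mathcal K$ lies in the span of $V_1/\nu,\dots,V_d/\nu,\partial_v$.
Declare these $d+1$ vectors orthonormal.
The Levi form has the block matrix
\[
\begin{pmatrix}\nu F&O(1)\\ O(1)&G|_{\mathcal K}+O(1/\nu)\end{pmatrix},
\]
where $F$ is \eqref{eq:pencil} with $(a,b)=(R_1,\dots,R_d,\lambda R_0|v|^2)$.
This vector is non-zero because $R(y,|v|^2)$ has non-zero differential.
By compactness, $F$ has signature $(l,l)$ and uniformly bounded inverse for large $\nu$.
The form $G|_{\mathcal K}$ is the Levi form of the tube, hence uniformly positive.
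The Schur complement of $\nu F$ is $G|_{\mathcal K}+O(1/\nu)$, and the lemma follows.
\end{proof}

Shrinking $y$ to $0$ deforms the immersion of $M$ into the bundle map $M\to\bbP(\bbC\oplus L^\nu)|_P$ induced by $v\colon\Sigma\to\bbC\bbP^1$.
If $T^{1,0}X$ is smoothly trivial, then $c_1(M)$ is the pullback of $e$ by this map.

\section{Nilmanifold building blocks}\label{sec:blocks}

We specify each nilmanifold by the structure equations of an invariant $(1,0)$-coframe.
In every case the equations satisfy $d^2=0$, define a nilpotent Lie algebra, have no $(0,2)$-part, and have coefficients in $\bbQ(\sqrt{-1})$.
By Malcev's theorem~\cite{Ma} they hold on a closed connected complex nilmanifold, whose holomorphic tangent bundle is smoothly trivial.
Closed invariant forms with coefficients in $\bbQ(\sqrt{-1})$ have periods in $\bbQ(\sqrt{-1})$; see \cite[Corollary~4.2]{LP}.

We will use one-forms $\zeta$ with values in a commutative algebra.
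Such forms satisfy $\zeta\wedge\zeta=0$.

\subsection{A two-step nilmanifold}

\begin{proposition}\label{prop:B}
For every $k\ge2$ there is a closed connected complex manifold $B$ of dimension $k$ with $c(B)=1$, carrying closed real $(1,1)$-forms $\omega,\alpha,\beta$ with integral classes, such that $\omega$ has signature $(\lceil k/2\rceil,\lfloor k/2\rfloor)$ and
\[
[\alpha][\omega]=0,\qquad\int_B\alpha\wedge\beta^{k-1}\ne0 .
\]
\end{proposition}

\begin{proof}
Let $R=\bbC[t]/(t^{k-1})$, with conjugation acting on coefficients, and let $\ell\colon R\to\bbC$ be the coefficient of $t^{k-2}$.
Put $j=\lfloor k/2\rfloor$ and $f=t^j(1+\I t)$.
Note that $t^{2j}=0$.
The coframe consists of $\phi$ and the coefficients of $\zeta=\sum_{a=0}^{k-2}\zeta_at^a$, and the structure equations are
\begin{equation}\label{eq:B}
d\phi=0,\qquad d\zeta=(f\phi-\bar f\bar\phi)\wedge\zeta-\bar f\,\phi\wedge\bar\zeta .
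\end{equation}
The right-hand side involves only $\phi$, $t^j\zeta$ and their conjugates, all of which are closed.
Hence $d^2=0$ and the Lie algebra is at most two-step nilpotent.
From \eqref{eq:B} we get
\[
d(\zeta\wedge\bar\zeta)=0,\qquad
d(\phi\wedge\bar\zeta)=\phi\wedge\bar\phi\wedge(f\zeta-\bar f\bar\zeta)=-d(\zeta\wedge\bar\phi).
\]
So the real $(1,1)$-forms
\[
\alpha=\I\phi\wedge\bar\phi,\quad
\beta=\I\ell(\zeta\wedge\bar\zeta),\quad
\omega=\I\ell(t\zeta\wedge\bar\zeta+\phi\wedge\bar\zeta+\zeta\wedge\bar\phi)
\]
are closed, and positive multiples of them have integral classes.
In the coframe $\phi,\zeta_0,\dots,\zeta_{k-2}$, the matrix of $\omega$ has ones on the antidiagonal and zeros elsewhere.
This gives the signature.
The same description applies to $\beta$ with respect to $\zeta_0,\dots,\zeta_{k-2}$, so $\alpha\wedge\beta^{k-1}$ is a volume form.

It remains to prove that $\phi\wedge\bar\phi\wedge\omega'$ is exact, where $\omega'=\ell(t\zeta\wedge\bar\zeta)$.
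Let $V$ be the span of the $\zeta_a$ and $\bar\zeta_a$, identified with $R^2$ by $(x,y)\mapsto\ell(x\zeta+y\bar\zeta)$.
On $V$ we have $d=\phi\wedge N_1+\bar\phi\wedge N_2$, where $N_i=fM_i$ and
\[
M_1=\begin{pmatrix}1&0\\-u&-1\end{pmatrix},\qquad
M_2=\begin{pmatrix}-u&-1\\0&u\end{pmatrix},\qquad
u=\frac{1-\I t}{1+\I t}.
\]
Extend $N_i$ to $\bigwedge^2V$ as derivations.
For $\xi_1,\xi_2\in\bigwedge^2V$,
\[
d(\bar\phi\wedge\xi_1-\phi\wedge\xi_2)=\phi\wedge\bar\phi\wedge(N_1\xi_1+N_2\xi_2).
\]
By duality, it suffices to show that $b(\omega')=0$ for every skew form $b$ on $V$ annihilated by $N_1$ and $N_2$.

One such form is $b_0((x,y),(x',y'))=\ell(xy'-yx')$, since the $N_i$ are trace-free over $R$.
It is non-degenerate, so $b=b_0(K\,\cdot,\cdot)$ for a $\bbC$-linear map $K$ commuting with $N_1$ and $N_2$.
The vectors $e_a=(t^a,0)$ and $e_a'=(0,t^{k-2-a})$ form a symplectic basis for $b_0$, and $\omega'=\sum te_a\wedge e_a'=\sum e_a\wedge te_a'$.
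It follows that $b(\omega')=\frac12\tr(Kt)$.

Both $K$ and $t$ preserve the subspaces
\[
t^jV=\ran N_i\ \subset\ \ker N_i=t^{k-1-j}V .
\]
Each $N_i$ induces an isomorphism $V/t^{k-1-j}V\to t^jV$.
Therefore $K$ commutes with $M_1^{-1}M_2$ on the source and with $M_2M_1^{-1}$ on the target.
These two matrices have trace $-u$ and determinant $u^2$, so their cubes equal $u^3=1-6\I t+\dotsb$.
Since $u^3$ generates the algebra $R$, the map $K$ commutes with $t$ on both spaces, and $Kt$ is nilpotent there.
On the remaining quotient $t^{k-1-j}V/t^jV$ we have $t=0$.
Hence $\tr(Kt)=0$.
\end{proof}

\subsection{A fat hypersurface}

The Lie algebras in this subsection and the next are of the type $\mathfrak{aff}(\mathcal A)$, with $\mathcal A$ an algebra of truncated polynomials.
Their abelian complex structures and pseudo-K\"ahler forms belong to the families studied in~\cite{BD,BS}.
We write $H_j$ for the square matrix whose $(a,b)$-entry is $1$ if $a+b=j$ and $0$ otherwise, and $E_{ab}$ for the matrix units.

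\begin{proposition}\label{prop:odd}
For every odd $N\ge3$ there is a complex nilmanifold $X$ of dimension $N$ with a fat pair $(P,\gamma)$, where $d=1$, and a closed one-form $\mu$ such that $\int_P\mu\wedge\gamma^{N-1}\ne0$.
\end{proposition}

\begin{proof}
Take a coframe $\zeta_1,\dots,\zeta_N$ with
\[
d\zeta_j=\Psi_j\coloneqq\sum_{a+b=j}\zeta_a\wedge\bar\zeta_b\qquad(1\le j\le N).
\]
For $\zeta=\sum\zeta_jt^j$ this reads $d\zeta=\zeta\wedge\bar\zeta=-d\bar\zeta$ modulo $t^{N+1}$.
Hence $\Psi_j$, defined by the same sum, is closed for all $j\le N+1$.
Put $\gamma=\I(\Psi_{N+1}-\Psi_2)$.
The closed form $\zeta_N+\bar\zeta_N$ has rational periods, so it equals $dy$ for a submersion $y$ onto a circle.
Let $P$ be a component of $y^{-1}(0)$.

We have $\partial y=\zeta_N$ and $\partial\delb y=-\Psi_N$.
On $\calH=\ker\zeta_N$, which has even rank $k=N-1$, the form \eqref{eq:pencil} has matrix $-aH_{k+1}+bH_{k+2}-bE_{11}$.
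The matrix $-aH_{k+1}+bH_{k+2}$ vanishes above its antidiagonal, and so does the submatrix obtained by deleting its first row and column.
Their determinants are $(-1)^{k/2}a^k$ and $(-1)^{k/2-1}b^{k-1}$.
Thus
\[
\det(-aH_{k+1}+bH_{k+2}-bE_{11})=(-1)^{k/2}(a^k+b^k),
\]
and $(P,\gamma)$ is fat.

Write $\zeta_j=\sigma_j+\I\mu_j$ with $\sigma_j,\mu_j$ real.
On $P$ we have $\sigma_N=0$, the remaining $\sigma_j,\mu_j$ form a coframe, and
\[
\gamma=2\sum_{a=1}^{N-1}\sigma_a\wedge\mu_{N+1-a}-2\sigma_1\wedge\mu_1 .
\]
So $\mu=\mu_1$ is closed and $\mu\wedge\gamma^{N-1}$ is a volume form on $P$.
\end{proof}

\subsection{A fat submanifold of codimension two}\label{subsec:even}

Let $N\ge2$.
Define a nilmanifold $X$ of complex dimension $2N$ by a coframe $\zeta_1,\dots,\zeta_N,\eta_1,\dots,\eta_N$ with
\[
d\zeta_j=\Psi_j=-d\bar\eta_j,\qquad\Psi_j\coloneqq\sum_{a+b=j}\zeta_a\wedge\bar\eta_b .
\]
As before, $\Psi_j$ is closed for $j\le N+1$.
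Put
\[
\gamma=\I(\Psi_{N+1}-\bar\Psi_{N+1}+\zeta_1\wedge\bar\zeta_1-\eta_1\wedge\bar\eta_1).
\]
The closed form $\zeta_N+\bar\eta_N$ equals $df$ for a smooth submersion $f\colon X\to\bbC/\Lambda$ onto an elliptic curve, and
\begin{equation}\label{eq:f}
\partial f=\zeta_N,\qquad\partial\bar f=\eta_N,\qquad\partial\delb f=-\Psi_N .
\end{equation}

\begin{proposition}\label{prop:even}
Let $P$ be a component of any fiber of $f$.
Then $(P,\gamma)$ is fat, with $d=2$, and $\int_P\gamma^{2N-1}\ne0$.
\end{proposition}

\begin{proof}
Take for $y_1,y_2$ the real and imaginary parts of $f-f(P)$.
On $\calH=\ker\zeta_N\cap\ker\eta_N$ the forms \eqref{eq:pencil} have matrices
\[
\begin{pmatrix}bE_{11}&Q\\Q^*&-bE_{11}\end{pmatrix},\qquad Q=aH_N+bH_{N+1},\qquad 0\ne(a,b)\in\bbC\times\bbR,
\]
with blocks of size $N-1$.
Let $(x,x')$ be in the kernel.
Pair the first block row with $x$ and the second with $x'$, and subtract the real parts.
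This gives $b(|x_1|^2+|x_1'|^2)=0$, and then $Qx'=Q^*x=0$.
If $a\ne0$, then $Q$ is invertible.
If $a=0$, then $x_1=x_1'=0$, while the kernel of $Q=Q^*$ is the first coordinate axis.
In both cases $x=x'=0$.

Write $\zeta_j=\sigma_j+\mu_j$ and $\bar\eta_j=\sigma_j-\mu_j$, now with complex forms $\sigma_j,\mu_j$.
On $P$ we have $\sigma_N=0$, and the remaining $\sigma_j,\mu_j$ form a coframe together with their conjugates.
Moreover,
\[
\Psi_{N+1}=-2\sum_{a=1}^{N-1}\sigma_a\wedge\mu_{N+1-a},\qquad
\zeta_1\wedge\bar\zeta_1-\eta_1\wedge\bar\eta_1=2(\sigma_1\wedge\bar\sigma_1+\mu_1\wedge\bar\mu_1).
\]
Hence $\gamma^{2N-1}$ is a non-zero constant multiple of $\mu_1\wedge\bar\mu_1\wedge\Psi_{N+1}^{N-1}\wedge\bar\Psi_{N+1}^{N-1}$, which vanishes nowhere on $P$.
\end{proof}

\section{Non-vanishing of high powers of the first Chern class}\label{sec:c1}

This section proves the three parts of Theorem~\ref{thm:c1}.

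\subsection{A looped sphere and the case of odd $n$}\label{subsec:loop}

Let $c\in[-1,1]$ be the height and $\vartheta$ the longitude on $S^2$.
Map $S^2$ to $\bbR\times\bbC\bbP^1$ by
\begin{equation}\label{eq:loop}
y=2c^2-1,\qquad v=e^{2c}\sqrt{\frac{1-c}{1+c}}\;e^{\I\vartheta}.
\end{equation}
The map $v$ is a stereographic projection multiplied by a positive function, so it has degree $\pm1$.

\begin{lemma}
The map \eqref{eq:loop} is a profile.
\end{lemma}

\begin{proof}
Near $c=1$, the function $v$ is a coordinate on $S^2$, and the image has a defining function $y-1+8e^{-4}|v|^2+O(|v|^4)$ that is smooth in $(y,|v|^2)$.
So the tube is strictly pseudoconvex at $v=0$.
The same holds near $c=-1$ with $1/v$ in place of $v$.

Elsewhere put $s=\log|v|=2c-\artanh c$.
In the coordinates $(z,\log v)$ we have the tube over the plane curve $c\mapsto(y,s)$.
This curve is immersed, since $y'=4c$ and $s'=(1-2c^2)/(1-c^2)$.
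It has the conormal
\begin{equation}\label{eq:conormal}
y\,dy+4c(1-c^2)\,ds,
\end{equation}
which extends smoothly to the poles with value $dy$.
For a defining function with this differential, the Hessian evaluated on $(y',s')$ is
\[
-yy''-4c(1-c^2)s''=\frac{4(1-c^2+2c^4)}{1-c^2}>0 .\qedhere
\]
\end{proof}

The plane curve runs from $s=+\infty$ to $s=-\infty$ and makes one loop on the way.
The loop is what reconciles strict pseudoconvexity with the non-zero degree of $v$.
Compare Barrett's non-embeddable three-dimensional examples with torus symmetry~\cite{Ba}.

\begin{proof}[Proof of Theorem~\ref{thm:c1}\,\textup{(i)}]
Apply Lemma~\ref{lem:thin} to this profile and to the pair of Proposition~\ref{prop:odd} with $N=n$.
We obtain an $S^2$-bundle $M\to P$ of signature $((n+1)/2,(n-1)/2)$.
The class $c_1(M)=e$ has degree $\pm2$ on the fibers, and $e^n=e\,c_1(L^\nu)^{n-1}$ because $n$ is odd.
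Since $c_1(L^\nu)$ is a non-zero multiple of $[\gamma]$,
\[
\int_M\mu\,c_1(M)^n=\pm2\int_P\mu\,c_1(L^\nu)^{n-1}\ne0 .\qedhere
\]
\end{proof}

\subsection{The case of even $n\ge4$}

Let $n=2N$, and take $X,f,\gamma$ from Section~\ref{subsec:even}.
Fix $L$ with $\ddb\log|v|^2=\lambda\gamma$, where $\lambda>0$.

\begin{lemma}\label{lem:phi}
Let $\varphi$ be a real function on an open subset of $\bbC/\Lambda$.
The form $\lambda\gamma+\ddb(\varphi\circ f)$ is non-degenerate wherever $\varphi_{f\bar f}=0$ or $|\varphi_{ff}|-|\varphi_{f\bar f}|>\lambda$.
In the first case its signature is $(N,N)$.
\end{lemma}

\begin{proof}
Put $(a,\kappa,\tau)=\lambda^{-1}(\varphi_f,\varphi_{ff},\varphi_{f\bar f})$.
By \eqref{eq:f}, the matrix of the form is $\lambda$ times
\[
\begin{pmatrix}E_{11}+\tau E_{NN}&Q\\Q^*&-E_{11}+\tau E_{NN}\end{pmatrix},\qquad Q=H_{N+1}-aH_N+\kappa E_{NN},
\]
with blocks of size $N$.
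Let $(x,x')$ be in the kernel and put $A=a^{N-1}$.
The rows $2,\dots,N-1$ of the two blocks give $x_j=\bar a^{j-1}x_1$ and $x_j'=a^{j-1}x_1'$ for $j<N$.
The first and last rows then give
\begin{equation}\label{eq:two}
\binom{x_N}{x_N'}=\begin{pmatrix}\bar A&1\\-1&A\end{pmatrix}\binom{x_1}{x_1'},\qquad
\binom{x_1}{x_1'}=-\begin{pmatrix}\bar\kappa&\tau\\\tau&\kappa\end{pmatrix}\binom{x_N}{x_N'}.
\end{equation}
The first matrix multiplies lengths by $(1+|A|^2)^{1/2}$, and the second by at least $|\kappa|-|\tau|$.
So $x=x'=0$ if $|\kappa|-|\tau|>1$.
If $\tau=0$, eliminating $(x_N,x_N')$ from \eqref{eq:two} leaves a system with determinant $|1+\kappa A|^2+|\kappa|^2>0$.
In this case the form is semi-positive on one $N$-dimensional subspace and semi-negative on another, which determines its signature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c1}\,\textup{(ii)}]
Suppose first that $|p-q|=2$.
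The sphere $\Sigma=\{|y|^2+|v|^2=1\}\subset\bbR^2\times\bbC$ is a profile, since $|\operatorname{Re}z|^2+|v|^2$ is strictly plurisubharmonic.
Lemma~\ref{lem:thin} and Proposition~\ref{prop:even} give $M$ of signature $(N+1,N-1)$.
A point of $\Sigma$ with $v=0$ defines a section $P\to M$, along which $c_1(M)$ restricts to $c_1(L^\nu)$.
Hence $c_1(M)^{n-1}\ne0$.

Now let $p=q$.
Choose a non-constant meromorphic function $h$ on $\bbC/\Lambda$ with simple zeros and simple poles, and regard it as a function on $X$ through $f$.
For small $\delta>0$ let
\[
M=\bigl\{\,|v|^2(1-\delta|h|^2)=|h|^2-\delta\,\bigr\}\subset\bbP(\bbC\oplus L).
\]
This is a closed connected smooth hypersurface.
It lies over $\{\delta\le|h|^2\le1/\delta\}$, and its fibers are circles, which shrink to $v=0$ where $|h|^2=\delta$ and to $v=\infty$ where $|h|^2=1/\delta$.
The equation is unchanged when $(h,v)$ is replaced by $(1/h,1/v)$.

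Where $v\ne0,\infty$, a defining function is $\log|v|^2+\varphi\circ f$ with
\[
\varphi=\log(1-\delta|h|^2)-\log(|h|^2-\delta).
\]
There $T^{1,0}M$ projects isomorphically onto $T^{1,0}X$, and the Levi form is the form in Lemma~\ref{lem:phi}.
Near a zero of $h$ we have, uniformly in $\delta$,
\[
\varphi_{ff}=\frac{h'^2\bar h^2}{(|h|^2-\delta)^2}-\frac{h''\bar h}{|h|^2-\delta}+O(1),\qquad
\varphi_{f\bar f}=\frac{\delta|h'|^2}{(|h|^2-\delta)^2}+O(1),
\]
and therefore
\[
|\varphi_{ff}|-|\varphi_{f\bar f}|\ge\frac{|h'|^2-|hh''|}{|h|^2-\delta}-O(1).
\]
This exceeds $\lambda$ on $\{\delta<|h|^2\le\delta_0\}$, for a small $\delta_0$ independent of $\delta$.
Replacing $h$ by $1/h$ changes $\varphi$ to $-\varphi$, so the same holds near the poles.
On the compact set $\{\delta_0\le|h|^2\le1/\delta_0\}$, the function $\varphi$ converges smoothly to the harmonic function $-\log|h|^2$ as $\delta\to0$.
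So for small $\delta$ the Levi form has signature $(N,N)$ over this set, and it is non-degenerate wherever $v\ne0,\infty$.

At a point with $v=0$, the Levi form is the orthogonal sum of $(1-\delta^2)\I dv\wedge d\bar v$ and the restriction of $-\ddb|h|^2$ to $\ker\partial|h|^2\subset T^{1,0}X$.
By \eqref{eq:f}, the form $\ddb|h|^2$ is in turn an orthogonal sum of two blocks.
The first involves $\zeta_j,\eta_j$ with $j<N$; it is off-diagonal with block $-h'\bar hH_N$, hence non-degenerate.
The second involves $\zeta_N,\eta_N$ and has matrix
\[
\begin{pmatrix}|h'|^2&h''\bar h\\ \overline{h''}h&|h'|^2\end{pmatrix},
\]
which is positive definite for small $\delta$.
Since $\partial|h|^2$ is a combination of $\zeta_N$ and $\eta_N$, the restriction is non-degenerate.
The same argument applies at $v=\infty$.
By connectedness, $M$ has signature $(N,N)$ everywhere.

Finally, $M$ contains the zero section over a fiber of $f$ on which $|h|^2=\delta$.
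There $c_1(M)$ restricts to $c_1(L)$, and Proposition~\ref{prop:even} gives $c_1(M)^{n-1}\ne0$.
\end{proof}

\subsection{The case $n=2$}

Here we multiply the looped sphere by a circle and a Riemann surface, and twist the complex structure to make the product non-degenerate.
This is an integrable analogue of the construction of contact structures on $M\times T^2$ by Bourgeois~\cite{Bo}.

\begin{proof}[Proof of Theorem~\ref{thm:c1}\,\textup{(iii)}]
Write $z=y+\I x$ and $\log v=s+\I\vartheta$.
The tube over \eqref{eq:loop} gives a strictly pseudoconvex immersion of $M_1=S^1\times S^2$ into $(\bbC/2\pi\I\bbZ)\times\bbC\bbP^1$.
Thicken it to a local diffeomorphism defined on a collar $U$ of $M_1$, equivariant under the rotations in $x$ and $\vartheta$, and pull back the complex structure.
Let $\rho$ be an invariant defining function of $M_1$ in $U$ whose differential along $M_1$ is \eqref{eq:conormal}.
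For $\varepsilon>0$ put
\[
\Phi=\rho_y\sinh2y+\varepsilon^2\rho_s\sinh2s .
\]
Near $v=0$ and $v=\infty$, the function $\rho$ is smooth in $(y,|v|^{\pm2})$, so $\Phi$ is smooth on $U$.
On $M_1$ the first term is $y\sinh2y$, which is positive unless $c=\pm1/\sqrt2$.
At these two values both $\rho_s$ and $s$ have the sign of $c$.
Hence we can fix $\varepsilon$ and shrink $U$ so that $\Phi\ge2c_0$ for a constant $c_0>0$.

Consider the holomorphic vector field $Z=\cosh z\,\partial_z+\frac\varepsilon2(1+v^2)\partial_v$ on $U$.
Let $C$ be a closed Riemann surface of genus two, and let $g(w)\,dw$ be a holomorphic one-form on $C$ with simple zeros.
The span of $T^{1,0}U$ and $\partial_w+g\bar Z$ is involutive.
We take it as the $(1,0)$-bundle of a complex structure on $U\times C$.
The projection to $C$ is holomorphic, with fiber $U$.

Away from $v=0,\infty$, define
\[
V=\I\bigl(\overline{\cosh z}\;\partial_x+\varepsilon\,\overline{\cosh\log v}\;\partial_\vartheta\bigr),\qquad W=\partial_w+gV .
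\]
The field $V$ is bounded, $V-\bar Z\in T^{1,0}U$, and $V\rho=0$.
So $W$ is of type $(1,0)$ and $W\rho=0$.
We compute
\[
[W,\bar W]=\I|g|^2(\sinh2y\;\partial_x+\varepsilon^2\sinh2s\;\partial_\vartheta),
\]
and thus
\[
\partial\delb\rho(W,\bar W)=-\delb\rho([W,\bar W])=-\tfrac12|g|^2\Phi\le-c_0|g|^2 .
\]

Choose $\psi\in C^\infty(C,\bbR)$ equal to $-|w|^2$ in a coordinate centered at each zero of $g\,dw$.
For small $\delta>0$, the hypersurface $M=\{\rho+\delta\psi=0\}$ is isotopic to $M_1\times C$.
Its slices over $C$ are strictly pseudoconvex, so its Levi form has a positive direction at each point.
Fix a section $V_0$ of $T^{1,0}U$ with $V_0\rho=1$.
Then $W'=W-\delta\psi_wV_0$ lies in $T^{1,0}M$, and in each of finitely many charts of $C$,
\[
\partial\delb(\rho+\delta\psi)(W',\bar W')\le-c_0|g|^2+\delta(\psi_{w\bar w}+C_0|\psi_w|),
\]
with $C_0$ independent of $\delta$.
The coefficient of $\delta$ is negative near the zeros of $g$.
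For small $\delta$, the right-hand side is therefore bounded above by a negative constant.
As $W'$ is bounded, there is a negative direction at each point, including those with $v=0,\infty$.
So $M$ has signature $(1,1)$.

On $M\cong S^1\times S^2\times C$ we have $c(M)=(1+v^*c_1(\bbC\bbP^1))(1+c_1(C))$, and $v$ has degree $\pm1$ on $S^2$.
Hence $c_1(M)^2=2c_2(M)\ne0$.
\end{proof}

\section{Fiber products and non-vanishing of Chern monomials}\label{sec:products}

\subsection{Bundles of Hirzebruch surfaces}

Let $B,\omega,\alpha,\beta$ be as in Proposition~\ref{prop:B}, and let $a,b$ be integers with $0<|a|<|b|$.
Apply the construction \eqref{eq:proj} over $B$ with $\lambda=a\beta$, obtaining a form $x$.
Apply it again over the resulting manifold with $\lambda=b\beta+x$, obtaining a form $y$.
This gives a bundle $\pi\colon F_{a,b}\to B$ with two-dimensional fibers, on which
\[
x=-\varrho_1+t_1a\beta,\qquad y=-\varrho_2+t_2(b\beta+x).
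\]
In cohomology, $x^2=a\beta x$, $y^2=(b\beta+x)y$, $\pi_*(xy)=1$, and
\begin{equation}\label{eq:chernF}
c(F_{a,b})=(1+a\beta-2x)(1+b\beta+x-2y).
\end{equation}
Define
\[
\varpi=(a+b)x-ay,\qquad\xi=bx+ay-ab\beta .
\]
As a form,
\begin{equation}\label{eq:varpi}
\varpi=-(b+(1-t_2)a)\varrho_1+a\varrho_2+(\text{a function})\cdot\beta,
\end{equation}
and the coefficient of $\varrho_1$ has the sign of $-b$ everywhere.
In cohomology we have
\[
\xi x=a\,xy,\quad\xi y=(a+b)\,xy,\quad x\cdot xy=a\beta\,xy,\quad y\cdot xy=(a+b)\beta\,xy .
\]
The first two relations give $\xi\varpi=0$.
Since $\pi_*\xi=0$, the four relations also give
\begin{equation}\label{eq:push}
\pi_*\bigl(\xi\,\Phi(x,y,\beta)\bigr)=\bigl(\Phi(a,a+b,1)-\Phi(0,0,1)\bigr)\beta^{\deg\Phi-1}
\end{equation}
for every homogeneous polynomial $\Phi$.
At these two values of $(x,y,\beta)$, the pair of Chern roots in \eqref{eq:chernF} becomes $(-a,-a-b)$ and $(a,b)$, respectively.

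\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=1$ is contained in Theorem~\ref{thm:c1}.
Let $m\ge2$, put $s=m-1$, and take $B$ of dimension $k=n-2s\ge2$.
A divisor of a non-zero monomial is non-zero.
After multiplying by a power of $c_1$, we thus need only consider the finitely many $r$ with all $r_i\le2s$ and $|r|=n-m=k-1+s$.

Consider the $n$-dimensional fiber product
\[
Y=F_{a_1,b_1}\times_B\dots\times_BF_{a_s,b_s},
\]
with the forms $\varpi_i,\xi_i$ pulled back from its factors.
For a large integer $\nu$ put
\[
\Omega=\pm\nu\omega+\varpi_1+\dots+\varpi_s,\qquad\Xi=\alpha\,\xi_1\dotsm\xi_s .
\]
Then $[\Omega]$ is integral and $\Xi\,[\Omega]=0$.
By \eqref{eq:varpi}, the form $\Omega$ is pseudo-K\"ahler.
Its signature is obtained from that of $\pm\omega$ by adding the signs of $a_1,-b_1,\dots,a_s,-b_s$.
Since $|p-q|\le2s+1$ and $p-q\equiv k\pmod2$, we can prescribe all these signs so that the signature is $(p,q)$.
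The admissible parameters $(a_i,b_i)$ are then the integer points of a non-empty open cone in $\bbR^{2s}$.

Let $e_r=e_{r_1}\dotsm e_{r_l}$ be the product of elementary symmetric polynomials in the $2s$ variables $a_1,b_1,\dots,a_s,b_s$.
Let $\Delta_i$ act on the $i$-th pair of variables by
\[
(\Delta\Phi)(a,b)=\Phi(-a,-a-b)-\Phi(a,b).
\]
Applying \eqref{eq:push} in each factor, we obtain
\begin{equation}\label{eq:pairing}
\int_Y\Xi\,c_r(Y)=(\Delta_1\dotsm\Delta_se_r)(a_1,b_1,\dots,a_s,b_s)\int_B\alpha\,\beta^{k-1}.
\end{equation}

We claim that $\Delta_1\dotsm\Delta_se_r$ is not the zero polynomial.
If $\Delta\Phi=0$, then applying the substitution twice gives $\Phi(a,b+2a)=\Phi(a,b)$, so $\Phi$ does not involve $b$.
The kernel of the tensor product $\Delta_1\dotsm\Delta_s$ is the sum of the kernels of the $\Delta_i$.
Hence a polynomial in this kernel contains no monomial divisible by $b_1\dotsm b_s$.
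To find such a monomial in $e_r$, we borrow the cyclic listing used in \cite[Section~5.2]{T26}.
Repeat the list $b_1,\dots,b_s,a_1,\dots,a_s$ periodically, and cut its first $|r|$ terms into consecutive segments of lengths $r_1,\dots,r_l$.
As $r_i\le2s$, the product over the $i$-th segment occurs in $e_{r_i}$.
All coefficients are non-negative, so the product of all $|r|$ terms occurs in $e_r$.
It is divisible by $b_1\dotsm b_s$ because $|r|\ge s$.
This proves the claim.

The integer points of an open cone are Zariski dense.
We can therefore choose the parameters so that \eqref{eq:pairing} is non-zero for all the $r$ under consideration, and then choose $\nu$.
Lemma~\ref{lem:gysin} now yields the required CR manifold.
\end{proof}

\section{Spectral flow and vanishing in top weight}\label{sec:vanishing}

Throughout this section, $M$ is closed and connected, and $\theta$ is a contact form of signature $(p,q)$ with $p\ge q+2$.
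A \emph{CR vector bundle} is a complex vector bundle $E$ with a partial connection $\delb_b$ along $T^{0,1}M$ whose extension to $\bigwedge^\bullet(T^{0,1}M)^*\otimes E$ has square zero~\cite{Ta}.
We deduce Theorem~\ref{thm:vanishing} from the following statement.

\begin{theorem}\label{thm:flow}
For every CR vector bundle $E$ over $M$ and every $\mu\in H^1(M)$,
\[
\int_M\mu\,\Td(T^{1,0}M)\ch(E)=0 .
\]
\end{theorem}

\subsection{A family of operators}

By linearity we may assume that $\mu$ is the class of a smooth map $g\colon M\to S^1\subset\bbC$.
Choose a Hermitian metric on $E$, and one on $T^{1,0}M$ for which the Levi form has eigenvalues $\pm1$.
Use the volume form $\theta\wedge(d\theta)^n$, which the Reeb field $T$ preserves.
Let $\nabla$ be a unitary connection on $\bigwedge^\bullet(T^{0,1}M)^*\otimes E$ preserving degrees, and let $\nabla_H$ be its restriction to $\ker\theta$.
For $t\in\bbR$ put
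\[
\delb_t=\delb_b+t\,g^{-1}\delb_bg\wedge,\qquad A_t=\delb_t+\delb_t^*,\qquad\calT_t=-\I(\nabla_T+t\,g^{-1}Tg).
\]
Then $\delb_t^2=0$.
Writing $u^j$ for the component of $u$ of degree $j$, we have $\|A_tu\|^2=\sum_j\|A_tu^j\|^2$.
By Friedrichs' lemma, symmetric first-order operators on $M$ are essentially self-adjoint, and we use the same symbols for their closures.

Put $\calE(u)=\|u\|(\|\nabla_Hu\|+\|u\|)$.
For smooth $u$, and uniformly for $t$ in a bounded set, we have
\begin{align}
\|\nabla_Hu\|^2&\le C(\|A_tu\|^2+\|u\|\|\calT_tu\|+\|u\|^2),\label{eq:E1}\\
-\langle\calT_tu^q,u^q\rangle,\ \ \langle\calT_tu^p,u^p\rangle&\le C(\|A_tu\|^2+\calE(u)),\label{eq:E2}\\
\|u^j\|_{H^{1/2}}&\le C(\|A_tu\|+\|u\|)\qquad(j\ne p,q).\label{eq:E3}
\end{align}
The last is Kohn's subelliptic estimate under condition $Y(j)$; see \cite[Section~5.4]{FK}.
The coefficients in $E$ contribute only terms of order zero.
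We recall why the first two hold.
By a partition of unity we may work with a unitary frame of $E$ and a unitary frame $Z_a$ of $T^{1,0}M$ in which the Levi form is diagonal, with entries $\epsilon_a=\pm1$.
Then $[Z_a,\bar Z_b]\equiv-\I\epsilon_a\delta_{ab}T$ modulo $\ker\theta$.
For the coefficients $u_J$ of $u$, integration by parts gives
\begin{gather*}
\|A_tu\|^2=\sum_J\Bigl(\sum_{a\notin J}\|\bar Z_au_J\|^2+\sum_{a\in J}\|Z_au_J\|^2\Bigr)+O(\calE(u)),\\
\|Z_au_J\|^2-\|\bar Z_au_J\|^2=\epsilon_a\langle-\I Tu_J,u_J\rangle+O(\calE(u)).
\end{gather*}
These imply \eqref{eq:E1} after absorbing $\calE(u)$.
For \eqref{eq:E2}, use an index $a\notin J$ with $\epsilon_a=1$ when $|J|=q$, and an index $a\in J$ with $\epsilon_a=1$ when $|J|=p$.
Such indices exist since $p>q$.

Let $\eta$ and $\sigma$ act on forms of degree $j$ by
\[
\eta=(-1)^{j-q},\qquad
\sigma=\begin{cases}1&(j\le q),\\0&(j=q+1),\\-1&(j\ge q+2).\end{cases}
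\]
For $0\le\varepsilon\le1$ define the self-adjoint operators
\[
D_{t,\varepsilon}=A_t+\eta(\sigma+\varepsilon\calT_t).
\]
They satisfy $D_{t+1,\varepsilon}=g^{-1}D_{t,\varepsilon}g$.
For $\varepsilon>0$, the principal symbol of $D_{t,\varepsilon}$ is that of a Dirac operator, twisted by $E$, for the spin$^c$ structure defined by $T^{1,0}M$.
By \cite[Section~7]{APS}, the spectral flow over $0\le t\le1$ is, up to sign, the index of $\partial_t+D_{t,\varepsilon}$ on $M\times S^1$ with the ends glued by $g$.
The Atiyah--Singer theorem thus gives
\begin{equation}\label{eq:sf}
\operatorname{sf}(D_{t,\varepsilon})_{0\le t\le1}=\pm\int_M\mu\,\Td(T^{1,0}M)\ch(E)\qquad(\varepsilon>0).
\end{equation}
The operator $D_{t,0}$ is not elliptic.
The next lemma nevertheless lets us pass to $\varepsilon=0$.

\begin{lemma}\label{lem:compact}
Suppose that $D_{t_\nu,\varepsilon_\nu}u_\nu=\lambda_\nu u_\nu$ and $\|u_\nu\|=1$, where $t_\nu\to t$, $\varepsilon_\nu\to0$, and $\lambda_\nu\to\lambda\in(-1,1)$.
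Then a subsequence of $(u_\nu)$ converges in $L^2$.
\end{lemma}

\begin{proof}
Write $A$ and $\calT$ for $A_{t_\nu}$ and $\calT_{t_\nu}$.
For large $\nu$ we have $\|(A+\varepsilon_\nu\eta\calT)u_\nu\|\le2$.
Suppose that $\varepsilon_\nu>0$, so that $u_\nu$ is smooth.
The operator $\eta$ anticommutes with $A$, and $[\calT,A]$ differentiates only along $\ker\theta$, because $T$ preserves $\ker\theta$.
Hence
\[
\|Au_\nu\|^2+\|\varepsilon_\nu\calT u_\nu\|^2\le4+C\varepsilon_\nu(\|\nabla_Hu_\nu\|+1).
\]
On the other hand, \eqref{eq:E1} gives
\[
\varepsilon_\nu^2\|\nabla_Hu_\nu\|^2\le C\varepsilon_\nu(\|Au_\nu\|^2+\|\varepsilon_\nu\calT u_\nu\|+1).
\]
Together these show that $\|Au_\nu\|$ is bounded and that $\varepsilon_\nu\calE(u_\nu)\to0$.
If $\varepsilon_\nu=0$, then $\|Au_\nu\|\le2$, and the terms containing $\varepsilon_\nu$ below are absent.

Pass to a subsequence with a weak limit $u$.
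Then $D_{t,0}u=\lambda u$, and $Au_\nu^j\to A_tu^j$ weakly for every $j$.
The estimate \eqref{eq:E3} extends to the domain of $A$, so $u_\nu^j\to u^j$ strongly for $j\ne p,q$.
Pairing the eigenvalue equation with $u_\nu^q$ gives
\[
(1-\lambda_\nu)\|u_\nu^q\|^2+\varepsilon_\nu\langle\calT u_\nu^q,u_\nu^q\rangle=-\langle u_\nu^{q-1}+u_\nu^{q+1},Au_\nu^q\rangle .
\]
Since $p\ge q+2$, neither $q-1$ nor $q+1$ equals $p$ or $q$.
So the right-hand side converges to $-\langle u^{q-1}+u^{q+1},A_tu^q\rangle=(1-\lambda)\|u^q\|^2$.
By \eqref{eq:E2}, the second term on the left has non-negative lower limit.
Thus $\limsup\|u_\nu^q\|\le\|u^q\|$, and $u_\nu^q\to u^q$ strongly.
In degree $p$ we have $\sigma=-1$, and pairing with $-\eta u_\nu^p$ gives
\[
\bigl(1+(-1)^{p-q}\lambda_\nu\bigr)\|u_\nu^p\|^2-\varepsilon_\nu\langle\calT u_\nu^p,u_\nu^p\rangle=(-1)^{p-q}\langle u_\nu^{p-1}+u_\nu^{p+1},Au_\nu^p\rangle .
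\]
The same reasoning shows that $u_\nu^p\to u^p$ strongly.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $\varphi\colon\bbR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$.
Put
\[
K_{t,\varepsilon}=\exp\bigl(2\pi\I\varphi(D_{t,\varepsilon})\bigr)-1 .
\]
For $\varepsilon>0$, ellipticity shows that $K_{t,\varepsilon}$ is norm continuous in $(t,\varepsilon)$ and has locally bounded finite rank.
The spectral flow in \eqref{eq:sf} is the winding number of the loop $t\mapsto\det(1+K_{t,\varepsilon})$.

We first extend this loop to $\varepsilon=0$.
Let $t_\nu\to t$ and $0<\varepsilon_\nu\to0$.
The number of eigenvalues of $D_{t_\nu,\varepsilon_\nu}$ in $[-3/4,3/4]$ is bounded.
Otherwise Bessel's inequality would let us select unit eigenvectors tending weakly to zero, contrary to Lemma~\ref{lem:compact}.
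Along a subsequence, these eigenvalues and an orthonormal system of eigenvectors therefore converge.
So for continuous $\chi$ supported in $[-3/4,3/4]$, the operators $\chi(D_{t_\nu,\varepsilon_\nu})$ converge in norm along this subsequence to an operator of finite rank.
Smooth forms are a common core, so $D_{t_\nu,\varepsilon_\nu}\to D_{t,0}$ in the strong resolvent sense, and the limit is $\chi(D_{t,0})$.
It follows that $D_{t,0}$ has discrete spectrum in $(-3/4,3/4)$ and that $\det(1+K_{t,\varepsilon})$ is continuous up to $\varepsilon=0$.
It remains to show that the winding number is zero for $\varepsilon=0$.

The space of $L^2$ forms is the orthogonal sum of $\ker A_t$ and the spaces
\[
\mathcal K_j=\bigl(\overline{\ran\delb_t^*}\bigr)^j\oplus\bigl(\overline{\ran\delb_t}\bigr)^{j+1},
\]
all of which reduce $A_t$, $\eta$ and $\sigma$.
On $\ker A_t$ the eigenvalues of $D_{t,0}$ lie in $\{0,\pm1\}$.
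On $\mathcal K_j$ with $j\ne q,q+1$ we have $\eta\sigma=\pm\eta$, so $D_{t,0}^2\ge1$.
On $\mathcal K_q$ we have $\eta\sigma=(\eta+1)/2$, so $(D_{t,0}-\frac12)^2\ge\frac14$.
On $\mathcal K_{q+1}$ we have $\eta\sigma=-(\eta+1)/2$, so $(D_{t,0}+\frac12)^2\ge\frac14$.
For an eigenvector $u$ of $D_{t,0}$ with eigenvalue $\lambda$, this has two consequences.
\begin{enumerate}
\item[(a)] If $-1<\lambda<0$, then $u\in\mathcal K_q$, and so $u^{q+2}=0$.
\item[(b)] If $0<\lambda<1$, then $u\in\mathcal K_{q+1}$ and $u^{q+2}\ne0$.
Indeed, a form of pure degree $q+1$ satisfies $\langle D_{t,0}u,u\rangle=0$.
\end{enumerate}

Now $D_{t,0}$ is the sum of $D_{0,0}$ and $t$ times a bounded self-adjoint operator.
By the theorem of Rellich and Kato \cite[Chapter~VII, \S\S1.3 and~3.1]{Ka}, near any $t_0$ its eigenvalues close to zero are given by finitely many real-analytic functions $\lambda_i(t)$, with real-analytic unit eigenvectors $u_i(t)$.
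If $\lambda_i$ is negative on an interval, then $u_i^{q+2}$ vanishes identically by (a) and analyticity.
By (b), $\lambda_i$ is then nowhere positive.
Thus each $\lambda_i$ either vanishes identically or has the same strict sign on both sides of $t_0$.

Consider the finite sum over eigenvalues, counted with multiplicity,
\[
G(t)=\sum_{\lambda\in\operatorname{spec}D_{t,0},\ |\lambda|\le1/2}\bigl(\varphi(\lambda)-\mathbf 1_{[0,\infty)}(\lambda)\bigr).
\]
It has period $1$, and $\det(1+K_{t,0})=e^{2\pi\I G(t)}$.
By the previous paragraph, the discontinuities of $G$ are isolated and removable.
So the determinant has a continuous periodic logarithm, and its winding number is zero.
The theorem follows from \eqref{eq:sf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We may assume that $M$ is connected and $p\ge q+2$.
Let $\mathcal R\subset H^*(M)$ be the linear span of the Chern characters of CR vector bundles.
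It is a subalgebra, since tensor products of CR vector bundles are CR vector bundles.
The Lie bracket makes
\[
E=(TM\otimes\bbC)/T^{0,1}M\cong T^{1,0}M\oplus\bbC
\]
a CR vector bundle, and with it all its exterior powers.
The Adams operations $\psi^k$ are polynomials in exterior powers, so $\ch(\psi^kE)=\sum_jk^j\ch_j(E)$ lies in $\mathcal R$ for all $k\ge1$.
Hence each $\ch_j(E)$ lies in $\mathcal R$, and by Newton's identities so does each $c_r(M)$.
For $|r|=n$ and any $\mu\in H^1(M)$, Theorem~\ref{thm:flow} gives
\[
\int_M\mu\,c_r(M)=\int_M\mu\,\Td(T^{1,0}M)\,c_r(M)=0 .
\]
By Poincar\'e duality, $c_r(M)=0$.
\end{proof}

\subsection{Further consequences and limitations}

The main theorem of~\cite{T26} gives simultaneous non-vanishing of \emph{all} Chern monomials up to weight $\lfloor n/2\rfloor$.
Strictly pseudoconvex examples achieve this up to weight $\lfloor(n+1)/2\rfloor$ and no further~\cite{T20}.
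Theorem~\ref{thm:main} raises the ratio from $1/2$ to $2/3$.

\begin{corollary}
For each $n\ge6$ there is a closed connected Levi non-degenerate CR manifold of signature $(\lfloor n/2\rfloor,\lceil n/2\rceil)$ on which every Chern monomial of weight at most $\lfloor(2n-2)/3\rfloor$ is non-zero.
\end{corollary}

\begin{proof}
Take $m=\lceil(n+2)/3\rceil\le\lfloor n/2\rfloor$ in Theorem~\ref{thm:main}.
Then $n-m=\lfloor(2n-2)/3\rfloor\le2m-2$.
\end{proof}

\begin{remark}
For even $n\ge4$ and $p=q$, our results leave two possibilities, $w(p,q)=n-1$ and $w(p,q)=n$, and we do not know which holds.
For $|p-q|\ge3$ and $p,q\ge1$, they give
\[
n-1-\lfloor|p-q|/2\rfloor\le w(p,q)\le n-1 ,
\]
and the exact value is not determined here.
We also do not know whether the bound on the indices in Theorem~\ref{thm:main} is optimal.
\end{remark}

\section*{Declaration of generative AI use}
This manuscript, including its proofs, was written by an AI system.

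\end{document}
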